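\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\kno}{\mathcal K^n_o}
\newcommand{\kne}{\mathcal K^n_e}
\newcommand{\hm}{\mathcal H^{n-1}}
\newcommand{\cC}{\mathcal C}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[A direct solution of the $L_p$-Gaussian Minkowski problem]{A direct solution of the $L_p$-Gaussian Minkowski problem for measures of small mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$L_p$-Gaussian Minkowski problem, variational method, Ehrhard inequality}
\subjclass[2020]{52A40, 52A38, 35J96}

\begin{abstract}
We give a short proof of Liu's existence and uniqueness theorem for the $L_p$-Gaussian Minkowski problem with $p\geq1$. The solution is the maximizer of one concave functional, so that no a priori estimates, degree theory or approximation are needed. For $n\geq2$ the proof allows a larger total mass and measures that are not even.
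\end{abstract}
\maketitle

\section{Introduction}

A basic question of the Brunn--Minkowski theory is which measures on the sphere arise by differentiating a given functional of convex bodies. For volume this is the classical Minkowski problem, and Lutwak \cite{Lut} introduced its $L_p$ version. The variational approach to these problems produces a solution up to a Lagrange multiplier, which is then removed by a dilation; see \cite{Sch}.

Huang, Xi and Zhao \cite{HXZ} asked the same question for the Gaussian volume
\[
\gamma_n(K)=\int_K g(x)\,dx,\qquad g(x)=(2\pi)^{-n/2}e^{-|x|^2/2},
\]
and Liu \cite{Liu} extended it to the $L_p$ setting. Let $\kno$ be the class of convex bodies in $\rn$ with the origin in their interior, and let $\kne$ be the subclass of $o$-symmetric ones. For $K\in\kno$ with Gauss map $\nu_K$, the $L_p$-Gaussian surface area measure of a Borel set $\eta\subset\sn$ is
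\[
S_{p,\gamma_n,K}(\eta)=\int_{\nu_K^{-1}(\eta)}(x\cdot\nu_K(x))^{1-p}g(x)\,d\hm(x).
\]
The $L_p$-Gaussian Minkowski problem asks: {\it which finite Borel measures $\mu$ on $\sn$ have the form $S_{p,\gamma_n,K}$, and when does $\mu$ determine $K$?}

Since $\gamma_n$ is not homogeneous, a dilation no longer removes the multiplier. For $p=1$ and even measures of total mass $|\mu|<1/\sqrt{2\pi}$, this difficulty was overcome in \cite{HXZ} in three steps: a priori estimates for a Monge--Amp\`ere equation, degree theory, and approximation of $\mu$ by smooth densities. Liu \cite{Liu} carried out these steps for $p\geq1$, using in addition the $S$-inequality of Lata\l a and Oleszkiewicz \cite{LO}. Evenness was removed by Feng, Liu and Xu \cite{FLX} for $p=1$, and by Feng, Hu and Xu \cite{FHX} for $p\geq1$ and $|\mu|<(n/2)^{1-p}(2\pi)^{-p/2}$. Langharst, Liu and Tang \cite{LLT} treated other rotationally invariant weights. These later works on measures of small mass also rely on degree theory.

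We show that a direct maximization suffices. Throughout, $B$ is the unit ball, and $r,a>0$ are defined by
\[
\gamma_n(rB)=\gamma_n(\{x\in\rn:|x_1|\leq a\})=\tfrac12 .
\]
The first statement is due to \cite{HXZ} for $p=1$ and to \cite{Liu} in general.

\begin{thm}[\bf Uniqueness]\label{U}
Let $p\geq1$, and let $K,L\in\kno$ have Gaussian volume at least $\frac12$. If $S_{p,\gamma_n,K}=S_{p,\gamma_n,L}$, then $K=L$.
\end{thm}

Our argument gives existence in the following form.

\begin{thm}[\bf Existence of weak solution]\label{E}
Let $p\geq1$, and let $\mu$ be a finite Borel measure on $\sn$, not concentrated on any closed hemisphere, with
\begin{equation}\label{mass}
|\mu|<\frac{r^{1-p}}{\sqrt{2\pi}}.
\end{equation}
Then exactly one $K\in\kno$ satisfies $\gamma_n(K)>\frac12$ and $S_{p,\gamma_n,K}=\mu$. If $\mu$ is even, then $K\in\kne$.
\end{thm}

A comparison of constants then gives the main theorem of \cite{Liu}.

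\begin{thm}[\bf Liu]\label{L}
Let $p\geq1$, and let $\mu$ be a finite even Borel measure on $\sn$, not concentrated on any closed hemisphere, with $|\mu|<\sqrt{2/\pi}\,r^{-p}ae^{-a^2/2}$. Then exactly one $K\in\kne$ satisfies $\gamma_n(K)>\frac12$ and $S_{p,\gamma_n,K}=\mu$.
\end{thm}

As $r$ is of order $\sqrt n$, the bound \eqref{mass} exceeds Liu's by a factor of that order. As $r\leq n$, it also covers the range of \cite{FHX} quoted above.

The idea is to maximize
\begin{equation}\label{J}
J(K)=\gamma_n(K)-\frac1p\int_{\sn}h_K^p\,d\mu,
\end{equation}
where $h_K$ is the support function, under the \emph{inequality} constraint $\gamma_n(K)\geq\frac12$. If a maximizer had Gaussian volume exactly $\frac12$, a slightly larger parallel body would do better. So the constraint is inactive and no multiplier appears. Uniqueness holds because $\gamma_n$ is strictly concave on the same class of bodies. Besides basic convex geometry, we quote only the inequalities of Ehrhard and of Pr\'ekopa--Leindler. Neither the $S$-inequality nor the equality case of Ehrhard's inequality, both used in \cite{Liu}, is needed.

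Several ingredients come from earlier work. The functional $\frac1\alpha\gamma_n(K)^\alpha-\int h_K\,d\mu$, $0<\alpha<\frac1n$, was maximized in \cite{HXZ} to obtain solutions with a multiplier. Sheng and Xue \cite{SX} used $J$ itself as a monotone quantity along a Gauss curvature flow, and obtained smooth solutions without a multiplier under other hypotheses. Gaussian isoperimetry excludes the level $\gamma_n=\frac12$ already in the degree argument of \cite{HXZ}, and a comparison with $rB$ occurs in \cite{Liu}. Our uniqueness proof is a shortened form of the one in these two papers, with a device of Maurey \cite{Mau} in place of the equality case. The step that we believe to be new is the constrained maximization of $J$, with the proof that the constraint is inactive.

Two other results of \cite{Liu} are neither used nor reproved here. One gives solutions with a multiplier for all $p>0$. The other is the smooth version of Theorem \ref{L}, which served there as an intermediate step. For the regularity of weak solutions we refer to \cite[Section 3]{FHX}.

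Section \ref{SecP} fixes notation and proves the variational formula. Section \ref{SecV} treats the maximization problem. Theorem \ref{U} is proved in Section \ref{SecU}, and Theorems \ref{E} and \ref{L} in Section \ref{SecE}.

\section{$L_p$-Gaussian surface area and the variational formula}\label{SecP}

The standard facts recalled here can be found in \cite{Sch} and \cite[Section 2]{HLYZ}. For $K\in\kno$ and $u,v\in\sn$, write $h_K(v)=\max_{x\in K}x\cdot v$ and $\rho_K(u)=\max\{\lambda:\lambda u\in K\}$. For almost every $u$, the body $K$ has only one outer unit normal $\alpha_K(u)$ at $\rho_K(u)u$. Every bounded Borel function $F$ on $\partial K$ satisfies
\begin{equation}\label{radial}
\int_{\partial K}F\,d\hm=\int_{\sn}F(\rho_K(u)u)\,\frac{\rho_K(u)^n}{h_K(\alpha_K(u))}\,du .
\end{equation}
The Wulff shape of a positive $h\in C(\sn)$ is
\[
[h]=\{x\in\rn:x\cdot v\leq h(v)\text{ for all }v\in\sn\}\in\kno .
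\]
One has $h_{[h]}\leq h$ and $[h_K]=K$.

Put $S_{\gamma_n,K}=S_{1,\gamma_n,K}$. Since $x\cdot\nu_K(x)=h_K(\nu_K(x))$,
\begin{equation}\label{eq}
S_{p,\gamma_n,K}=\mu\quad\Longleftrightarrow\quad dS_{\gamma_n,K}=h_K^{p-1}\,d\mu .
\end{equation}
We therefore need the variational formula only for $p=1$. It is \cite[Theorem 3.3]{HXZ}, which follows the method of \cite{HLYZ}. We include a proof for completeness.

\begin{lem}[\bf Variational formula]\label{var}
For $K\in\kno$ and $f\in C(\sn)$,
\[
\frac{d}{dt}\Big|_{t=0}\gamma_n([h_K+tf])=\int_{\sn}f\,dS_{\gamma_n,K}.
\]
\end{lem}

\begin{proof}
For small $|t|$ let $h_t=h_K+tf$ and $\rho_t=\rho_{[h_t]}$. Given $u\in\sn$, choose $v_t\in\sn$ with $\rho_t(u)\,u\cdot v_t=h_t(v_t)$. From $\rho_0(u)\,u\cdot v_t\leq h_K(v_t)$ and $\rho_t(u)\,u\cdot v_0\leq h_t(v_0)$ we get
\[
t\,\frac{f(v_t)}{h_K(v_t)}\leq\frac{\rho_t(u)}{\rho_0(u)}-1\leq t\,\frac{f(v_0)}{h_K(v_0)}.
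\]
Hence $\rho_t-\rho_0=O(t)$ uniformly, and every limit point of $v_t$ as $t\to0$ is an outer normal of $K$ at $\rho_0(u)u$. For almost every $u$ it follows that $v_t\to v_0=\alpha_K(u)$, so that $\partial_t\rho_t(u)|_{t=0}=\rho_0(u)f(v_0)/h_K(v_0)$. Now differentiate
\[
\gamma_n([h_t])=\int_{\sn}\int_0^{\rho_t(u)}g(su)s^{n-1}\,ds\,du
\]
by dominated convergence, and apply \eqref{radial} with $F(x)=f(\nu_K(x))g(x)$.
\end{proof}

\section{The variational method}\label{SecV}

\subsection{The optimization problem}
Let $\cC$ be the class of compact convex sets $K\subset\rn$ with $\gamma_n(K)\geq\frac12$. Then $\cC\subset\kno$. Indeed, if the origin is not interior to $K$, then $K$ is a bounded subset of a half-space of Gaussian volume $\frac12$, and so $\gamma_n(K)<\frac12$.

Fix $p\geq1$ and a finite Borel measure $\mu$ on $\sn$, and define $J$ by \eqref{J}.

\begin{lem}\label{EL}
If $K$ maximizes $J$ on $\cC$ and $\gamma_n(K)>\frac12$, then $S_{p,\gamma_n,K}=\mu$.
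\end{lem}

\begin{proof}
Let $f\in C(\sn)$. For small $|t|$ we have $[h_K+tf]\in\cC$, and hence
\[
\gamma_n([h_K+tf])-\frac1p\int_{\sn}(h_K+tf)^p\,d\mu\leq J([h_K+tf])\leq J(K).
\]
Equality holds at $t=0$, so the left side has derivative zero there. By Lemma \ref{var}, $\int f\,dS_{\gamma_n,K}=\int fh_K^{p-1}\,d\mu$. As $f$ is arbitrary, \eqref{eq} gives the claim.
\end{proof}

\subsection{Existence of a maximizer}

\begin{lem}\label{max}
If $\mu$ is not concentrated on any closed hemisphere, then $J$ attains its maximum on $\cC$.
\end{lem}

\begin{proof}
The function $u\mapsto\int(u\cdot v)_+^p\,d\mu(v)$ is continuous and positive on $\sn$, so its minimum $c$ is positive. If $x\in K\in\cC$, then $h_K(v)\geq(x\cdot v)_+$, whence $J(K)\leq1-c|x|^p/p$. A maximizing sequence therefore stays in a fixed ball. By Blaschke's selection theorem, a subsequence converges to a compact convex set. Since $\gamma_n$ and $J$ are continuous in the Hausdorff metric, the limit lies in $\cC$ and is a maximizer.
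\end{proof}

\section{Uniqueness of solution}\label{SecU}

Let $\Phi(s)=\gamma_1((-\infty,s])$ and $0<t<1$. \emph{Ehrhard's inequality} \cite{E} states that convex bodies $K,L\subset\rn$ satisfy
\begin{equation}\label{Ehr}
\gamma_n((1-t)K+tL)\geq\Phi\big((1-t)\Phi^{-1}(\gamma_n(K))+t\,\Phi^{-1}(\gamma_n(L))\big).
\end{equation}
The \emph{Pr\'ekopa--Leindler inequality} \cite[Section 7.1]{Sch} states that if $F,G,H\geq0$ are integrable on $\rn$ and $H((1-t)x+ty)\geq F(x)^{1-t}G(y)^t$ for all $x,y$, then $\int H\geq(\int F)^{1-t}(\int G)^t$.

\begin{lem}[\bf Strict concavity]\label{conc}
Let $K,L\in\cC$ be distinct, and let $K_t=(1-t)K+tL$. Then $t\mapsto\gamma_n(K_t)$ is strictly concave on $[0,1]$.
\end{lem}

\begin{proof}
It suffices to prove
\begin{equation}\label{strict}
\gamma_n(K_t)>(1-t)\gamma_n(K)+t\gamma_n(L),\qquad 0<t<1.
\end{equation}
Indeed, the bodies $K_t$ are then distinct members of $\cC$, and \eqref{strict} applies to any two of them.

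If $\gamma_n(K)\neq\gamma_n(L)$, then \eqref{strict} follows from \eqref{Ehr}, since $\Phi$ is strictly concave on $[0,\infty)=\Phi^{-1}([\frac12,1))$.

If $\gamma_n(K)=\gamma_n(L)$, then $\gamma_n(K\setminus L)>0$, because the bodies are distinct. We argue as in \cite{Mau}. Let $d(x)$ be the distance from $x$ to $L$. By the identity
\[
g((1-t)x+ty)=g(x)^{1-t}g(y)^t\,e^{t(1-t)|x-y|^2/2},
\]
the Pr\'ekopa--Leindler inequality applies to $F=e^{td^2/2}g\mathbf 1_K$, $G=g\mathbf 1_L$ and $H=g\mathbf 1_{K_t}$. Since $\int F>\gamma_n(K)=\int G$, it gives $\gamma_n(K_t)>\gamma_n(K)$, which is \eqref{strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{U}]
Let $\mu$ be the common measure, and suppose $K\neq L$. By Lemma \ref{conc}, the right derivative of $\gamma_n(K_t)$ at $0$ is strictly larger than its left derivative at $1$. Since $h_{K_t}=h_K+t(h_L-h_K)$, Lemma \ref{var} and \eqref{eq} turn this into
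\[
\int_{\sn}(h_L-h_K)h_K^{p-1}\,d\mu>\int_{\sn}(h_L-h_K)h_L^{p-1}\,d\mu .
\]
This is impossible, because $(h_L-h_K)(h_L^{p-1}-h_K^{p-1})\geq0$ for $p\geq1$.
\end{proof}

The next section uses the following case of the Gaussian isoperimetric inequality \cite{Bor,ST}:
\begin{equation}\label{iso}
\gamma_n(K+tB)\geq\Phi(t)\qquad\text{for }K\in\cC,\ t>0.
\end{equation}
We recall its well-known derivation from \eqref{Ehr}. For $R>t$, the body $K+tB$ contains $(1-\frac tR)K+\frac tR(RB)$, so $\gamma_n(K+tB)\geq\Phi\big(t\,\Phi^{-1}(\gamma_n(RB))/R\big)$. As $R\to\infty$, both $1-\gamma_n(RB)$ and $1-\Phi(R)$ have the form $e^{-(1+o(1))R^2/2}$, and therefore $\Phi^{-1}(\gamma_n(RB))/R\to1$.

\section{Existence of weak solution}\label{SecE}

\begin{proof}[Proof of Theorem \ref{E}]
By Lemma \ref{max}, $J$ has a maximizer $K$ on $\cC$. Suppose that $\gamma_n(K)=\frac12$. Then $J(K)\geq J(rB)$ reads $\int h_K^p\,d\mu\leq r^p|\mu|$, so H\"older's inequality and \eqref{mass} give
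\begin{equation}\label{cost}
\int_{\sn}h_K^{p-1}\,d\mu\leq r^{p-1}|\mu|<\frac1{\sqrt{2\pi}}.
\end{equation}
On the other hand, for $t>0$, \eqref{iso} and $J(K+tB)\leq J(K)$ give
\[
\Phi(t)-\frac12\leq\gamma_n(K+tB)-\gamma_n(K)\leq\frac1p\int_{\sn}\big((h_K+t)^p-h_K^p\big)\,d\mu .
\]
Dividing by $t$ and letting $t\to0$, we get $1/\sqrt{2\pi}\leq\int h_K^{p-1}\,d\mu$, contrary to \eqref{cost}.

Thus $\gamma_n(K)>\frac12$, and $S_{p,\gamma_n,K}=\mu$ by Lemma \ref{EL}. Theorem \ref{U} gives uniqueness. If $\mu$ is even, then $-K$ is also a solution with Gaussian volume above $\frac12$, so $K=-K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L}]
Let $n\geq2$. The bound in Theorem \ref{L} is $2ae^{-a^2/2}/r$ times the bound \eqref{mass}, so it suffices to check that $4a^2e^{-a^2}\leq r^2$. From
\[
\int_0^ae^{-s^2/2}\,ds=\frac{\sqrt{2\pi}}4<\frac{11}{12\sqrt2}=\int_0^{1/\sqrt2}\Big(1-\frac{s^2}2\Big)ds\leq\int_0^{1/\sqrt2}e^{-s^2/2}\,ds
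\]
we get $a^2<\frac12$. From $\frac12=\gamma_n(rB)\leq\gamma_n(\{x_1^2+x_2^2\leq r^2\})=1-e^{-r^2/2}$ we get $r^2\geq2\log2$. Hence
\[
4a^2e^{-a^2}\leq\frac{4a^2}{1+a^2}<\frac43<2\log2\leq r^2 .
\]

If $n=1$, then $r=a$, and $\mu$ gives each of the points $\pm1$ the same mass $m$, with $0<m<a^{1-p}\Phi'(a)$. The body $[-s,s]$ has the required properties exactly when $s>a$ and $s^{1-p}\Phi'(s)=m$. There is exactly one such $s$, since $s^{1-p}\Phi'(s)$ is continuous and decreases strictly to $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bor} C. Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. \textbf{30} (1975), 207--216.

\bibitem{E} A. Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Math. Scand. \textbf{53} (1983), 281--301.

\bibitem{FHX} Y. Feng, S. Hu and L. Xu, \emph{On the $L_p$ Gaussian Minkowski problem}, J. Differential Equations \textbf{363} (2023), 350--390; arXiv:2211.10956.

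\bibitem{FLX} Y. Feng, W. Liu and L. Xu, \emph{Existence of non-symmetric solutions to the Gaussian Minkowski problem}, J. Geom. Anal. \textbf{33} (2023), Paper No. 89; arXiv:2207.06932.

\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang and G. Zhang, \emph{Geometric measures in the dual Brunn--Minkowski theory and their associated Minkowski problems}, Acta Math. \textbf{216} (2016), 325--388.

\bibitem{HXZ} Y. Huang, D. Xi and Y. Zhao, \emph{The Minkowski problem in Gaussian probability space}, Adv. Math. \textbf{385} (2021), 107769; arXiv:2010.00395.

\bibitem{LLT} D. Langharst, J. Liu and S. Tang, \emph{The weighted $L^p$ Minkowski problem}, Rev. Mat. Iberoam. \textbf{42} (2026), 1891--1952; arXiv:2407.20064.

\bibitem{LO} R. Lata\l a and K. Oleszkiewicz, \emph{Gaussian measures of dilatations of convex symmetric sets}, Ann. Probab. \textbf{27} (1999), 1922--1938.

\bibitem{Liu} J. Liu, \emph{The $L_p$-Gaussian Minkowski problem}, Calc. Var. Partial Differential Equations \textbf{61} (2022), Paper No. 28; arXiv:2103.00189.

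\bibitem{Lut} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory. I. Mixed volumes and the Minkowski problem}, J. Differential Geom. \textbf{38} (1993), 131--150.

\bibitem{Mau} B. Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. \textbf{1} (1991), 188--197.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SX} W. Sheng and K. Xue, \emph{Flow by Gauss curvature to the $L_p$-Gaussian Minkowski problem}, arXiv:2212.01822.

\bibitem{ST} V. N. Sudakov and B. S. Tsirelson, \emph{Extremal properties of half-spaces for spherically invariant measures}, J. Soviet Math. \textbf{9} (1978), 9--18.

\end{thebibliography}
\end{document}
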